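\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\ProofOf}[1]{\noindent{\bf Proof of #1.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\medbreak}

\title{Excluding triples of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of tournaments has the strong Erd\H{o}s-Hajnal property if every tournament containing none of its members has two disjoint sets of linear size, one complete to the other. Choromanski established this for pairs of nebulae made of three-vertex stars of two different shapes. We replace the three stars by three classes of ordered forests, each containing an ordering of every tree. Excluding one tournament from each class gives the strong Erd\H{o}s-Hajnal property, and no two of the classes suffice. For the underlying problem on ordered forests our condition is necessary and sufficient. We also construct a central nebula without the strong Erd\H{o}s-Hajnal property. This disproves the conjecture of Chudnovsky, Scott, Seymour and Spirkl that the property holds for every tournament whose backward edges form a forest under some ordering.
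\end{abstract}

\noindent{\bf Keywords:} the Erd\H{o}s-Hajnal conjecture, pure pairs, tournaments, ordered forests

\section{Introduction}

By a theorem of Alon, Pach and Solymosi \cite{aps}, the Erd\H{o}s-Hajnal conjecture is equivalent to the assertion that forbidding any fixed tournament forces a transitive subtournament of polynomial size. This was proved for galaxies in \cite{bcc}. Choromanski \cite{ch} began the study of forbidden pairs of tournaments, and Zayat and Ghazal \cite{zg} treated further pairs. Here we strengthen the main theorem of \cite{ch} and show that the most natural further strengthening is false. We begin with definitions.

Graphs and tournaments are finite and nonempty. We write $u\to v$ if $(u,v)$ is an edge of a tournament, and $H^c$ for the tournament $H$ with all edges reversed. A tournament is \emph{$\mathcal C$-free} if none of its subtournaments is isomorphic to a member of $\mathcal C$. A \emph{pure pair} is a pair $(A,B)$ of disjoint vertex sets with $a\to b$ for all $a\in A$, $b\in B$. Its \emph{order} is $\min(|A|,|B|)$.

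A family $\mathcal C$ has the \emph{Erd\H{o}s-Hajnal property} if, for some $c>0$, each $\mathcal C$-free tournament $T$ has a transitive subtournament on at least $|T|^c$ vertices. It has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $c>0$, each $\mathcal C$-free $T$ with $|T|\ge2$ has a pure pair of order at least $c|T|$. The second property implies the first, by induction inside $A$ and $B$.

Given an ordering of a tournament, its \emph{graph of backward edges} is the ordered graph in which $u$ is joined to a later vertex $v$ exactly when $v\to u$. An ordered star is a \emph{left star} if its center is first, and a \emph{right star} if its center is last. A path is \emph{monotone} if its vertices are ordered along the path. A single vertex counts as each of these. Following \cite{ch}, a \emph{left}, \emph{right} or \emph{central nebula} is a tournament with a graph of backward edges whose nontrivial components all have three vertices and are, respectively, left stars, right stars or monotone paths. Choromanski's theorem is the following.

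\begin{theorem}\label{old}
If $H_1,H_2$ are nebulae of two different kinds among left, right and central, then $\{H_1,H_2\}$ has the Erd\H{o}s-Hajnal property.
\end{theorem}

His proof gives the strong property as well. For the ordinary property, \ref{old} has been superseded. Nguyen, Scott and Seymour \cite{nss6} proved it for every tournament that is the union of two transitive sets, and hence for every tournament with a forest of backward edges (see also \cite{nss4}). That theorem does not give linear pure pairs, and about these much less is known. Chudnovsky, Scott, Seymour and Spirkl \cite{pp10} made the following conjecture and proved its ``only if'' part.

\begin{theorem}\label{conj}
{\bf Conjecture.} A tournament has the strong Erd\H{o}s-Hajnal property if and only if one of its graphs of backward edges is a forest.
\end{theorem}

The strong property is known for the regular five-vertex tournament \cite{bccz}, for tournaments that avoid it and have an ordering with at most three backward edges, for all but three tournaments on at most six vertices \cite{pp10}, and for spiral galaxies \cite{z}. For an arbitrary forest, Scott, Seymour and Spirkl \cite{pp6} obtain pure pairs of order $|T|^{1-o(1)}$.

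We call an ordered forest
\begin{itemize}
\item \emph{increasing} if every vertex has at most one earlier neighbor;
\item \emph{decreasing} if every vertex has at most one later neighbor;
\item \emph{outer} if in every subtree with at least two vertices, the first and last vertices are adjacent.
\end{itemize}
A tournament is \emph{increasing}, \emph{decreasing} or \emph{outer} if one of its graphs of backward edges is a forest of that type. The components may have any size and may interleave in any way. Our main result is:

\begin{theorem}\label{main}
Let $H_1,H_2,H_3$ be an increasing, a decreasing and an outer tournament, not necessarily distinct. Then $\{H_1,H_2,H_3\}$ has the strong Erd\H{o}s-Hajnal property.
\end{theorem}

Left stars are increasing and outer, right stars are decreasing and outer, and monotone paths are increasing and decreasing. So we obtain a statement about pairs.

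\begin{theorem}\label{pairs}
The pair $\{H_1,H_2\}$ has the strong Erd\H{o}s-Hajnal property if $H_1$ has a graph of backward edges whose components are
\begin{itemize}
\item all left stars, and $H_2$ is decreasing; or
\item all right stars, and $H_2$ is increasing; or
\item all monotone paths, and $H_2$ is outer.
\end{itemize}
\end{theorem}

All three cases of \ref{old} are instances with components on at most three vertices. In the first two cases of \ref{pairs} one may take $H_2=H_1^c$.

Conjecture \ref{conj} would allow us to keep just one of the tournaments in \ref{main}. We disprove it, already within the classes considered in \cite{ch}. (A forest conjecture for a different property, bounding the dichromatic number in terms of the clique number, was recently disproved by Aubian and Coulomb \cite{ac}.)

\begin{theorem}\label{counter}
There is a central nebula $H$, isomorphic to $H^c$, such that for infinitely many $n$ some $n$-vertex $H$-free tournament has only pure pairs of order $O(n/\log n)$.
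\end{theorem}

In fact each of the three tournaments in \ref{main} is needed.

\begin{theorem}\label{sharp}
For any two of the types increasing, decreasing and outer, there is a pair of tournaments of these types without the strong Erd\H{o}s-Hajnal property.
\end{theorem}

We derive \ref{main} from \ref{technical}, which determines exactly which families of ordered forests have the corresponding property for ordered graphs. We do not characterize the individual tournaments with the strong Erd\H{o}s-Hajnal property. In particular, we leave open whether every left nebula has it.

The remaining sections are arranged as follows:
\begin{itemize}
\item Sections 2 and 3 contain the tools;
\item Section 4 proves \ref{main} and \ref{technical};
\item Section 5 proves \ref{counter} and \ref{sharp};
\item the Appendix supplies two routine random constructions.
\end{itemize}

\section{Ordered forests}

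Each of the three types is inherited by induced subforests. Reversing the ordering exchanges increasing and decreasing forests and preserves outer forests.

\begin{theorem}\label{trees}
In an increasing tree with at least two vertices, the first two vertices are adjacent and the last vertex is a leaf.
\end{theorem}

\Proof
Counting each edge at its later end shows that every vertex except the first has exactly one earlier neighbor. Apply this to the second vertex and to the last.
\bbox

Every tree has orderings of all three types. A breadth-first ordering is increasing, and its reverse is decreasing. Listing the even levels in breadth-first order, followed by the odd levels in reverse breadth-first order, gives an outer tree.

\section{$(k,\epsilon)$-structures}

In a graph, $N(X)$ is the set of vertices with a neighbor in $X$. We write $e(X)$ for the number of edges inside $X$, $e(X,Y)$ for the number between disjoint sets $X,Y$, and $e(v,Y)$ for the number of neighbors of $v$ in $Y$.

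A \emph{$(k,\epsilon)$-structure} is a graph partitioned into stable sets $B_1,\dots,B_k$, its \emph{blocks}, of a common size $W\ge1$, such that:
\begin{itemize}
\item[(S1)] every vertex has at most $\epsilon W$ neighbors in each block;
\item[(S2)] if $i\ne j$, $X\subseteq B_i$, $Y\subseteq B_j$ and $|X|,|Y|\ge\epsilon W$, then $e(X,Y)>0$.
\end{itemize}
Both conditions survive discarding blocks and increasing $\epsilon$. Shrinking the blocks to a common size at least $\theta W$ gives a $(k,\epsilon/\theta)$-structure.

Let $F$ be an ordered forest with vertices $v_1<\dots<v_f$. A \emph{copy} of $F$ with \emph{support} $i_1<\dots<i_f$ consists of vertices $x_s\in B_{i_s}$ such that $v_s\mapsto x_s$ is an isomorphism onto an induced subgraph. A structure is \emph{$\mathcal F$-free} if it has no copy of a member of $\mathcal F$. The family $\mathcal F$ is \emph{unavoidable} if, for some $k$ and $\epsilon>0$, no $(k,\epsilon)$-structure is $\mathcal F$-free. This is a form of the sparse rainbow strong Erd\H{o}s-Hajnal property, which was introduced in \cite{pp10} and verified there for several particular families.

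The link with tournaments is the following consequence of the regularity lemma, proved in the Appendix of \cite{ch}.

\begin{theorem}\label{regular}
For every tournament $H$, integer $k\ge1$ and $0<\epsilon<1$ there are $c>0$ and $n_0$ with the following property. Every $H$-free tournament on $n\ge n_0$ vertices has disjoint sets $B_1,\dots,B_k$ of a common size $W\ge cn$ such that, for $i<j$, each vertex of $B_i$ has at most $\epsilon W$ inneighbors in $B_j$, and each vertex of $B_j$ has at most $\epsilon W$ outneighbors in $B_i$.
\end{theorem}

A $(k,\kappa)$-structure is \emph{$P$-rich} if, for all $i_1<\dots<i_{|P|}$ and all $X_s\subseteq B_{i_s}$ with $|X_s|\ge\kappa W$, some copy of $P$ has its $s$th vertex in $X_s$ for every $s$. The next lemma uses the support-uniformity and support-invariance argument of \cite{pp1}.

\begin{theorem}\label{rich}
Let $\mathcal F,\mathcal P$ be finite families of ordered forests. Suppose that $\mathcal F$ is not unavoidable, but $\mathcal F\cup\{P\}$ is unavoidable for every $P\in\mathcal P$. Then for all $k$ and $0<\kappa<1$, some $\mathcal F$-free $(k,\kappa)$-structure is $P$-rich for every $P\in\mathcal P$.
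\end{theorem}

\Proof
Choose $k_0\ge k$ and $0<\epsilon_0\le\kappa$ such that every $\mathcal F$-free $(k_0,\epsilon_0)$-structure has a copy of each $P\in\mathcal P$. Let $K$ be large, put $M=|\mathcal P|2^K$, and take an $\mathcal F$-free $(K,\kappa^M\epsilon_0)$-structure.

Call $(P,I)$ \emph{present} if $P\in\mathcal P$ has a copy with support $I$. Whenever a present pair can be destroyed by shrinking all blocks from their current size $W$ to size $\lceil\kappa W\rceil$, do so. Destroyed pairs never return, so this happens at most $M$ times. We end with a $(K,\epsilon_0)$-structure in which every present pair survives every such shrinking.

Since $K$ is large, Ramsey's theorem gives $k_0$ indices among which, for each $P$, either all supports of size $|P|$ are present or none is. The choice of $k_0$ and $\epsilon_0$ excludes the second alternative. Keep any $k$ of these blocks.
\bbox

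\section{Excluding three forests}

In the next two lemmas $F_1,F_2,F_3$ are an increasing, a decreasing and an outer tree, each with at least two and at most $h$ vertices. We work in an $\{F_1,F_2,F_3\}$-free $(k,\kappa)$-structure with blocks $B_1,\dots,B_k$ of size $W$. We assume it is $P$-rich for every proper induced subforest $P$ of $F_1$, $F_2$ or $F_3$.

The first lemma adds a block to a system of sets with few edges, at the price of smaller sets and more edges. The second will let us recover both losses. As in \cite{ch} and \cite{pp1}, the proofs grow a set until its neighborhood first becomes large in some block.

\begin{theorem}\label{extend}
Let $S\subseteq\{1,\dots,k\}$ with $|S|\ge2h$, and let the index $i$ be smaller than all members of $S$ or larger than all of them. Let $Y_a\subseteq B_a$ $(a\in S)$ have a common size $w\ge8k\kappa W$ and union $Y$. Then there are sets $Y'_a\subseteq B_a$ $(a\in S\cup\{i\})$ of size $\lceil w/2\rceil$ whose union spans at most $9k^2e(Y)$ edges.
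\end{theorem}

\Proof
Reversing all orderings if necessary, assume $i<\min S$. Fix $j\in S$. If at least $h$ members of $S$ exceed $j$, let $F^j=F_1$ and let $u_j$ be its second vertex. Otherwise at least $h$ members of $S$ are below $j$; let $F^j=F_3$ and let $u_j$ be its last vertex. In both cases $u_j$ is adjacent to the first vertex $v_j$ of $F^j$, and there is an order-preserving injection
\[
\phi_j:V(F^j)\to S\cup\{i\},\qquad \phi_j(v_j)=i,\quad\phi_j(u_j)=j.
\]
Deleting the edge $v_ju_j$ leaves two trees $P_j\ni v_j$ and $Q_j\ni u_j$. All copies of these trees below have the supports given by $\phi_j$.

Take any $Y_i\subseteq B_i$ of size $w$. For each $j\in S$ choose a maximal family of disjoint copies of $P_j$ in $Y_i\cup Y$. It leaves equally many vertices uncovered in each $Y_a$ with $a\in\phi_j(V(P_j))$, and by richness this number is less than $\kappa W$. Hence the set $Z$ of vertices of $Y_i$ covered by all these families has size at least $w-k\kappa W\ge w/2$.

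For $z\in Z$ let $R(z)\subseteq Y$ consist of the other vertices of the chosen copies through $z$, and put $f(z)=\sum_{y\in R(z)}e(y,Y)$. Each $y$ lies in at most $k$ sets $R(z)$, so
\begin{equation}\label{cost}
\sum_{z\in Z}f(z)\le2k\,e(Y).
\end{equation}
Start with $X=\emptyset$. While $|N(X)\cap Y_a|<w/4$ for all $a\in S$ and some $z\in Z$ satisfies
\[
e(z,Y\setminus N(X))>4kf(z),
\]
add such a vertex to $X$. When this stops, put $R=\bigcup_{z\in X}R(z)$. By (S1), $|N(X)\cap Y_a|\le w/4+\kappa W\le w/2$ for all $a\in S$. The rule for adding vertices gives
\[
|N(R)\cap Y|\le\sum_{z\in X}f(z)\le\frac{|N(X)\cap Y|}{4k}\le\frac w8.
\]

Suppose that $|N(X)\cap Y_j|\ge w/4$ for some $j\in S$. Then $(N(X)\cap Y_j)\setminus N(R)$ and all the sets $Y_a\setminus N(X\cup R)$, $a\in S$, have size at least $w/8\ge\kappa W$. By richness there is a copy of $Q_j$ with $u_j$ in the first set and its other vertices outside $N(X\cup R)$. Choose $z\in X$ adjacent to the image of $u_j$. This edge is the only one between our copy of $Q_j$ and the chosen copy of $P_j$ through $z$. So we have a copy of $F^j$, a contradiction.

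Thus the process stopped because no $z$ qualified, and (\ref{cost}) gives $e(Z,Y\setminus N(X))\le8k^2e(Y)$. Take $Y'_i\subseteq Z$ and $Y'_a\subseteq Y_a\setminus N(X)$ for $a\in S$.
\bbox

\begin{theorem}\label{enlarge}
Let $\delta\ge2\kappa$ and $\eta=4\kappa/\delta$. Let $I=\{j-h,\dots,j+h\}\subseteq\{1,\dots,k\}$, and let $Y$ be a union of sets $Y_a\subseteq B_a$ $(a\in I\setminus\{j\})$, each of size at least $\delta W$. If $Z\subseteq B_i$ with $i\notin I$, then some $U\subseteq B_j$ satisfies
\[
|B_j\setminus U|<\kappa W\qquad\text{and}\qquad e(Z,U)\le\eta\,e(Z,Y).
\]
\end{theorem}

\Proof
Start with $X=\emptyset$. While $|N(X)\cap B_j|<\kappa W$ and some $z\in Z$ satisfies $e(z,B_j\setminus N(X))>\eta\,e(z,Y)$, add such a vertex to $X$. At the end, using (S1),
\[
\eta\,|N(X)\cap Y|\le|N(X)\cap B_j|\le2\kappa W.
\]
So each $Y_a\setminus N(X)$ has size at least $\delta W/2\ge\kappa W$.

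Suppose that $|N(X)\cap B_j|\ge\kappa W$. If $i>j$, let $F=F_1$ and let $v$ be its last vertex. If $i<j$, let $F=F_2$ and let $v$ be its first vertex. By \ref{trees}, $v$ has exactly one neighbor $u$. Richness gives a copy of $F\setminus v$ with $u$ in $N(X)\cap B_j$ and all other vertices in $Y\setminus N(X)$. Adding a neighbor in $X$ of the image of $u$ gives a copy of $F$, a contradiction.

So the process stopped because no $z$ qualified, and $U=B_j\setminus N(X)$ is as required.
\bbox

We can now state our result on ordered forests.

\begin{theorem}\label{technical}
A family of ordered forests is unavoidable if and only if it contains an increasing forest, a decreasing forest and an outer forest, not necessarily distinct.
\end{theorem}

By Section 2, the family of all orderings of any given forest is therefore unavoidable. This special case recovers the theorem of \cite{pp1} on linear anticomplete pairs in sparse graphs with a forbidden induced forest. We first deduce the main result.

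\medskip
\ProofOf{\ref{main}}
Let $F_1,F_2,F_3$ be graphs of backward edges of $H_1,H_2,H_3$ of the respective types. By \ref{technical}, there are $k$ and $0<\epsilon<1$ such that no $(k,\epsilon)$-structure is $\{F_1,F_2,F_3\}$-free. Take $c,n_0$ from \ref{regular} for $H_1$.

Let $T$ be $\{H_1,H_2,H_3\}$-free with $n\ge2$ vertices. If $n<n_0$, any edge is a pure pair of order at least $n/n_0$. Otherwise take $B_1,\dots,B_k$ from \ref{regular}, and for $i<j$ join $u\in B_i$ to $v\in B_j$ when $v\to u$. This graph satisfies (S1). It has no copy of any $F_s$, since such a copy would induce $H_s$ in $T$. So (S2) fails, which gives a pure pair of order at least $\epsilon cn$.
\bbox

\ProofOf{\ref{technical}}
\emph{Sufficiency.} Let $F_1,F_2,F_3$ be increasing, decreasing and outer. Suppose that $\{F_1,F_2,F_3\}$ is not unavoidable, with $|F_1|+|F_2|+|F_3|$ minimum. Each $F_s$ has at least two vertices. Put
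\[
h=\max_s|F_s|,\quad m=2h(2h+1),\quad k=2m,\quad\delta=2^{-m-1},\quad C=(9k^2)^m.
\]
Choose $\kappa>0$ so small that $8k\kappa\le\delta$ and $4h^3\eta^2C<1$, where $\eta=4\kappa/\delta$. By minimality and \ref{rich}, some $\{F_1,F_2,F_3\}$-free $(k,\kappa)$-structure is rich for all proper induced subforests of the $F_s$.

Suppose some $F_s$ is a disjoint union of two forests $P,Q$. Assign the $t$th vertex of $F_s$ to $B_t$, and take a copy of $P$ in its assigned blocks. At least $(1-h\kappa)W\ge\kappa W$ vertices of each block have no neighbor in this copy. Richness gives a copy of $Q$ among them in its assigned blocks, and hence a copy of $F_s$, a contradiction. (This reduction to components is from \cite{pp10}.) So all three forests are trees, and both lemmas apply.

Call $\{1,\dots,m\}$ and $\{m+1,\dots,2m\}$ the \emph{halves}. Let $E$ be the minimum of $e(\bigcup_{a\in S}Y_a)$ over all sets $S$ of $2h$ indices lying in a single half, and all $Y_a\subseteq B_a$ of size $\lceil W/2\rceil$. By (S2), $E>0$. Fix a choice attaining $E$, and let $D$ be the half not containing $S$. We will find a better choice in $D$.

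Apply \ref{extend} $m$ times, adding the indices of $D$ one at a time in order of increasing distance from $S$. The common size stays at least $\delta W\ge8k\kappa W$. We obtain sets $Y_a\subseteq B_a$ $(a\in D)$ of size at least $\delta W$ whose union spans at most $CE$ edges.

Split $D$ into $2h$ intervals of length $2h+1$. Let $S'$ be the set of their midpoints, and let $I_j$ be the interval with midpoint $j$. For $j\in S'$, apply \ref{enlarge} with $I=I_j$ and $Z=Y_a$, once for each $a\in D\setminus I_j$, and intersect the resulting sets. This gives $U_j\subseteq B_j$ with
\[
|B_j\setminus U_j|\le m\kappa W,\qquad e(U_j,Y_a)\le\eta CE\quad(a\in D\setminus I_j).
\]
Next, for $j<l$ in $S'$, apply \ref{enlarge} with $I=I_l$ and $Z=U_j$. This gives $U_{l,j}\subseteq B_l$ with
\[
|B_l\setminus U_{l,j}|<\kappa W,\qquad e(U_j,U_{l,j})\le2h\eta^2CE.
\]
For $l\in S'$ let $U'_l$ be the intersection of $U_l$ with all $U_{l,j}$, $j\in S'$, $j<l$. Then $|U'_l|\ge W-(m+2h)\kappa W\ge W/2$, while
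\[
e\Bigl(\bigcup_{l\in S'}U'_l\Bigr)\le\binom{2h}2\,2h\eta^2CE\le4h^3\eta^2CE<E.
\]
This contradicts the definition of $E$.

\emph{Necessity.} Fix $k\ge2$ and $0<\epsilon<1$. For each type we construct a $(k,\epsilon)$-structure in which only forests of that type have copies. Take the graph $G_0$ from \ref{random1}. For $i<j$ join $u\in B_i$ to $v\in B_j$ when their distance in $G_0$ is at most $r(i,j)$, where $r$ is one of the functions below. The new graph contains $G_0$, so (S2) holds. Its degrees are bounded independently of $W$, so (S1) holds for large $W$.
\begin{itemize}
\item Let $r(i,j)=k^{k-j}$. If $u\in B_i$ and $v\in B_j$ have a common neighbor in $B_l$, with $i<j<l$, their distance in $G_0$ is at most $2k^{k-l}\le r(i,j)$. So they are adjacent, and only increasing forests have copies.
\item Let $r(i,j)=k^i$. Symmetrically, only decreasing forests have copies.
\item Let $r(i,j)=k^{j-i}$. Suppose a copy of a tree has first vertex $u\in B_i$ and last vertex $v\in B_j$, distinct and nonadjacent. The path between them has fewer than $k$ edges, each joining vertices at distance at most $k^{j-i-1}$ in $G_0$. So $u,v$ are adjacent, a contradiction. Hence only outer forests have copies.
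\end{itemize}
A family missing one of the types is therefore not unavoidable.
\bbox

\section{Excluding fewer forests}

We first define the nebula of \ref{counter}. On $\{1,\dots,25\}^2$ consider the lexicographic order of the pairs $(x,y)$, and the lexicographic order of the pairs $(x,-y)$. A set on which these orders agree has distinct first coordinates. A set on which they are opposite has a constant first coordinate. In either case it has at most $25$ elements.

The tournament $H$ has vertices $l_p,c_p,r_p$ for $p\in\{1,\dots,25\}^2$. List all $l_p$ in the first order, then all $c_p$ in the second, then all $r_p$ in the first. The backward edges are $c_p\to l_p$ and $r_p\to c_p$. So $H$ is a central nebula on $1875$ vertices. Replacing $(x,y)$ by $(26-x,26-y)$ and exchanging $l$ with $r$ reverses the ordering and preserves the graph of backward edges. Hence $H$ is isomorphic to $H^c$.

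The host tournaments come from partial orders generated by layered expanders. This idea, and the argument bounding their pure pairs, are adapted from Fox \cite{fox}. We also impose large girth, which lets us exclude $H$ under every ordering of its vertices.

Let $K\ge2$ and $m=10^{20K}$, and take the graph with layers $V_1,\dots,V_K$ from \ref{random2}. A path is \emph{ascending} if each step goes to the next layer. Write $x\le y$ if an ascending path, possibly trivial, leads from $x$ to $y$. Fix a linear order $\prec$ listing the layers in turn. Define a tournament $T_K$ as follows: for $x\prec y$, put $y\to x$ if $x\le y$, and $x\to y$ otherwise.

\begin{theorem}\label{nopair}
$T_K$ has no pure pair of order $4m$.
\end{theorem}

\Proof
We claim that if $Z\subseteq V_1\cup\dots\cup V_{t-1}$ and $|Z|\ge m$, then more than half of $V_t$ lies above a vertex of $Z$. Let $U_i=\{v\in V_i: z\le v\text{ for some }z\in Z\}$. By \ref{random2}, $|U_{i+1}|\ge2|U_i|$ if $\sqrt m\le|U_i|\le m/5$, and $|U_{i+1}|>m/2$ if $|U_i|\ge m/5$. If $|U_i|<m/5$ for all $i<t$, then $|Z|\le K\sqrt m+2m/5<m$. So some $i<t$ has $|U_i|\ge m/5$, and the claim follows. The symmetric claim holds for sets in the layers after $V_t$.

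Suppose $(A,B)$ is a pure pair of order $4m$. Choose $t$ minimum such that one of $A,B$ has at least $2m$ vertices in the first $t$ layers, and let $X$ be the set of these vertices. The other set has fewer than $3m$ vertices there, so its part $Y$ in later layers has size greater than $m$.

If $X\subseteq B$, each vertex of $X$ lies below all of $Y$. This is impossible, as a vertex lies below at most $25^K<m$ others. If $X\subseteq A$, no vertex of $X$ lies below a vertex of $Y$. But the claims, applied to $X\setminus V_t$ and to $Y$, give $x\le v\le y$ with $x\in X$, $v\in V_t$, $y\in Y$.
\bbox

\begin{theorem}\label{cross}
Suppose $x\le y$, both $b,b'$ are at most $y$, and both $a,a'$ are at least $x$. If $b\le a$ and $b'\le a'$, then $b\le a'$ or $b'\le a$.
\end{theorem}

\Proof
Let $\Pi$ be an ascending path from $x$ to $y$. Take also ascending paths from $b$ to $y$, from $x$ to $a$, and from $b$ to $a$. The four paths have fewer than $4K$ edges in total, so their union is a tree. Let $u$ be the first vertex on $\Pi$ of the path from $b$ to $y$, and let $v$ be the last vertex on $\Pi$ of the path from $x$ to $a$.

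Suppose $v$ strictly precedes $u$ on $\Pi$. Walk from $b$ up to $u$, down $\Pi$ to $v$, and up to $a$. This walk never backtracks, so it is the unique path from $b$ to $a$ in the tree. It is not ascending, a contradiction. Thus $b\le u\le v\le a$.

In the same way $b'\le u'\le a'$ for some $u'$ on $\Pi$. The result follows because $u$ and $u'$ are comparable.
\bbox

\ProofOf{\ref{counter}}
The tournament $T_K$ has $n=Km$ vertices, and $4m=O(n/\log n)$. By \ref{nopair} it suffices to show that $T_K$ is $H$-free. Suppose that $H$ is a subtournament of $T_K$.

If $l_p\prec c_p\prec r_p$, then $l_p\le c_p\le r_p$, so $r_p\to l_p$, which is false in $H$. Hence each $p$ satisfies $c_p\prec l_p$ or $r_p\prec c_p$. One of these holds for at least $313$ of the $625$ indices. Keep only those indices, and write $(a_p,b_p)$ for $(l_p,c_p)$ in the first case and for $(c_p,r_p)$ in the second. Then $b_p\prec a_p$ and $b_p\to a_p$, while $a_p\to b_q$ for $p\ne q$. Consequently
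\begin{equation}\label{rel}
b_p\not\le a_p,\qquad\text{and}\qquad b_q\le a_p\ \text{ whenever }p\ne q\text{ and }b_q\prec a_p.
\end{equation}

No four of the $\prec$-intervals $[b_p,a_p]$ have a common point. Otherwise, naming their indices $1,2,3,4$, we have $b_q\le a_p$ for all distinct $p,q$ among them. Then \ref{cross}, with $(x,y)=(b_1,a_2)$, $(b,a)=(b_3,a_4)$ and $(b',a')=(b_4,a_3)$, contradicts (\ref{rel}). The intervals therefore split into three families of pairwise disjoint intervals, and one family has at least $105$ members. Renaming indices,
\[
b_0\prec a_0\prec b_1\prec a_1\prec\dots\prec b_{104}\prec a_{104},
\]
so $b_q\le a_p$ whenever $q<p$. Fix $1\le q\le103$.
\begin{itemize}
\item Suppose $p,p'>q$ and $a_q\le a_p$. Apply \ref{cross} with $(x,y)=(b_0,a_p)$, $b=a=a_q$ and $(b',a')=(b_q,a_{p'})$. Since $b_q\not\le a_q$, we get $a_q\le a_{p'}$.
\item Suppose $p,p'<q$ and $b_p\le b_q$. Apply \ref{cross} with $(x,y)=(b_p,a_{104})$, $b=a=b_q$ and $(b',a')=(b_{p'},a_q)$. Since $b_q\not\le a_q$, we get $b_{p'}\le b_q$.
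\end{itemize}
So the edges between $a_q$ and $\{a_p:p>q\}$ all have one direction, and the edges between $b_q$ and $\{b_p:p<q\}$ all have one direction. At least $26$ of the $103$ values of $q$ give the same two directions. In the defining ordering of $H$ there are no backward edges among the $a_q$ or among the $b_q$. Hence, along these $26$ values, both sequences are monotone in that ordering. The two orders on $\{1,\dots,25\}^2$ thus agree or are opposite on a set of size $26$, a contradiction.
\bbox

\ProofOf{\ref{sharp}}
A central nebula is both increasing and decreasing, so \ref{counter} settles one case. By reversal it remains to find an increasing and an outer tournament.

On $1<2<3<4$ let $F'$ have edges $12,23,14$, and let $F''$ have edges $13,14,24$. Both are paths; $F'$ is increasing and $F''$ is outer. Choose $M$ such that every $16$-coloring of the $4$-subsets of an $M$-set has a monochromatic set of size $2000$. For $F\in\{F',F''\}$ define $H(F)$ by its graph of backward edges. Its ordering consists of $M$ consecutive intervals, called \emph{cells}, and for every four cells there is one component isomorphic to $F$ with a vertex in each of them. Then $H(F')$ is increasing and $H(F'')$ is outer.

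\emph{The host.} Fix $k\ge2$. Take $G_0$ from \ref{random1} with $\epsilon=1/k$, with girth greater than $4\binom M4 3^{k^2}$, and with $W$ large. All distances below are measured in $G_0$. Define $G$ by joining $u\in B_i$ to $v\in B_j$, $i<j$, when their distance is odd and at most $r(i,j)=3^{ki-j}$. Let $\prec$ list the blocks in turn, and let $T$ be the tournament whose graph of backward edges under $\prec$ is $G$.

A set of $2W$ vertices has at least $W/k$ vertices in each of two blocks. Between sets of that size in different blocks, $G$ has an edge by (S2) and a nonedge because its degrees are bounded. So $T$ has no pure pair of order $2W=2|T|/k$. As $k$ is arbitrary, it suffices to show that $T$ contains neither $H(F')$ nor $H(F'')$.

By the girth condition, any $4\binom M4$ vertices induce a bipartite subgraph of $G$. Also, $G$ has no copy of $F'$ or $F''$ in the sense of Section 3. Indeed, in such a copy the value of $r$ for the two ends of the path is at least three times its value for each edge. The ends are thus joined in $G_0$ by an odd walk no longer than their value of $r$. By the girth condition their distance is odd, so they are adjacent in $G$, a contradiction.

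Suppose $T$ contains $H(F)$, and split its vertices into two classes that are stable in $G$. By the choice of $M$, we may restrict to $2000$ cells and the components within them, so that the class of a vertex depends only on its position in its component. Adjacent positions of $F$ lie in different classes. Otherwise one class contains a backward edge of $H(F)$ and a vertex of another component between its ends, and these form a directed triangle. So neither class contains a backward edge of $H(F)$, and on each class $\prec$ agrees with the defining ordering.

Call an interval of cells \emph{separated} if, within it, one class $X$ entirely precedes the other class $Y$ under $\prec$.

\emph{Step 1: a separated interval of $7s$ cells, $s\ge4$, contains vertices}
\[
a_1\prec a_2\prec a_3\prec b_1\prec b_2\prec b_3,\qquad a_p\in X,\ b_p\in Y,
\]
\emph{pairwise at least $s$ cells apart, with $a_pb_q\in E(G)$ exactly when $p\ne q$.}

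Use the cells numbered $s,2s,\dots,6s$ in the interval. Here $a\in X$ and $b\in Y$ are adjacent in $G$ exactly when $b\to a$. If some edge of $F$ has its earlier end in class $Y$, take $b_1,b_2,b_3,a_1,a_2,a_3$ from these cells in turn, with each $b_pa_p$ an instance of that edge. Otherwise $F=F''$ and positions $1,2$ lie in $X$. Then take $a_1,b_1,a_2,b_2,a_3,b_3$ from these cells in turn, with $\{a_1,a_2,b_2,b_3\}$ a component and $b_1,a_3$ from two other components. Both choices have the required adjacencies. Note that $a_3b_1\in E(G)$, so no $a_p$ shares a block with any $b_q$.

\emph{Step 2: no interval of $203$ cells is separated.}

Otherwise apply Step 1 with $s=29$. The vertices $a_1,a_2,b_2,b_3$ induce $F''$, so they do not lie in four distinct blocks. Hence $a_1,a_2$ share a block, or $b_2,b_3$ do. On $28$ consecutive cells between these two vertices, one class lies in a single block. Apply Step 1 there with $s=4$. For the new six vertices, either all $a_p$ or all $b_p$ lie in one block. Assume the former; in the other case exchange the letters $a$ and $b$ below.

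The value of $r$ for $a_p,b_q$ now depends only on $q$, and by the girth condition all nine distances are odd. Thus, for each $p$, the vertex $b_p$ is strictly farther from $a_p$ than from the other two of $a_1,a_2,a_3$. Again by the girth condition, the shortest paths between our six vertices form a tree. Let $z$ be the median of $a_1,a_2,a_3$ in this tree, and let $a_p$ be nearest to $z$ among the three. For some $q\ne p$ the path from $b_p$ to $a_q$ passes through $z$. So $b_p$ is at least as far from $a_q$ as from $a_p$, a contradiction.

\emph{Step 3: conclusion.}

Put $L=204$. Two vertices at least $L$ cells apart occur under $\prec$ in their defining order. Otherwise they lie in different classes and the cells between them are separated, contrary to Step 2. So the component in cells $1,1+3L,1+6L,1+9L$ induces the ordered graph $F$ in $G$.

Consider two consecutive vertices of this component, in cells $c$ and $c+3L$. Since $14$ is an edge of $F$, some backward edge of $H(F)$ has its ends in cells $c+L$ and $c+2L$. It is an edge of $G$ lying between our two vertices under $\prec$, so they are in different blocks. The component is therefore a copy of $F$ in $G$, a contradiction.
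\bbox

\section{Appendix}

Both constructions use independent uniformly random perfect matchings and the usual deletion of short cycles. Parallel edges are merged. If two parts of size $W$ are always joined by at most $d$ such matchings, then any $t\le W/2$ prescribed edges are all present with probability at most $(2d/W)^t$.

\begin{theorem}\label{random1}
For all $k\ge2$ and $0<\epsilon<1$ there is $d$ such that, for every $g$ and all sufficiently large $W$, some graph $G_0$ with stable blocks $B_1,\dots,B_k$ of size $W$ satisfies {\rm(S2)}, has maximum degree at most $kd$, and has girth greater than $g$.
\end{theorem}

\Proof
Put $d$ random perfect matchings between each two blocks. The probability that some two sets of size at least $\epsilon W/2$ in different blocks have no edge between them is at most $k^24^W(1-\epsilon/2)^{d\epsilon W/2}$. For large $d$ this tends to zero. When there are no such sets, any two sets as in (S2) are joined by more than $\epsilon W/2$ disjoint edges, chosen greedily. The expected number of cycles of length at most $g$ is at most $\sum_{t\le g}(2kd)^t$, so with probability tending to one there are fewer than $\epsilon W/2$. Delete an edge from each.
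\bbox

\begin{theorem}\label{random2}
Let $K\ge2$ and $m=10^{20K}$. There is a graph with layers $V_1,\dots,V_K$ of size $m$, and edges only between consecutive layers, such that:
\begin{itemize}
\item every vertex has at most $25$ neighbors in each adjacent layer;
\item the girth is greater than $4K$;
\item every $X\subseteq V_i$ with $\sqrt m\le|X|\le m/5$ has at least $3|X|-\sqrt m$ neighbors in each adjacent layer.
\end{itemize}
\end{theorem}

\Proof
Put $25$ random perfect matchings between each two consecutive layers. Fix an ordered pair of adjacent layers and $\sqrt m\le s\le m/5$. The probability that some $s$-set in the first has at most $3s$ neighbors in the second is at most
\[
\binom ms\binom m{3s}\Bigl(\frac{3s}m\Bigr)^{25s}\le\Bigl((3e)^4\Bigl(\frac35\Bigr)^{21}\Bigr)^s<2^{-s}.
\]
Summing over $s$ and the pairs of layers gives at most $4K2^{-\sqrt m}<1/2$.

The expected number of cycles of length at most $4K$ is at most
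\[
\sum_{t\le4K}Km(2m)^{t-1}(50/m)^t\le K10^{8K}\le\sqrt m/4.
\]
So in some outcome there are at most $\sqrt m$ such cycles, and every set $X$ as in the statement has more than $3|X|$ neighbors in each adjacent layer. Delete an edge from each of these cycles.
\bbox

\begin{thebibliography}{99}

\bibitem{aps} N. Alon, J. Pach and J. Solymosi, Ramsey-type theorems with forbidden subgraphs, \emph{Combinatorica} 21 (2001), 155--170.

\bibitem{ac} G. Aubian and S. Coulomb, Clique number of tournaments II, arXiv:2609.07481.

\bibitem{bcc} E. Berger, K. Choromanski and M. Chudnovsky, Forcing large transitive subtournaments, \emph{J. Combin. Theory Ser. B} 112 (2015), 1--17.

\bibitem{bccz} E. Berger, K. Choromanski, M. Chudnovsky and S. Zerbib, Tournaments and the strong Erd\H{o}s-Hajnal property, arXiv:2002.07248.

\bibitem{ch} K. Choromanski, Excluding pairs of tournaments, \emph{J. Graph Theory} 89 (2018); arXiv:1410.7044.

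\bibitem{pp1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Pure pairs. I. Trees and linear anticomplete pairs, \emph{Adv. Math.} 375 (2020), 107396.

\bibitem{pp10} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Pure pairs. X. Tournaments and the strong Erd\H{o}s-Hajnal property, \emph{European J. Combin.} 115 (2024), 103786.

\bibitem{fox} J. Fox, A bipartite analogue of Dilworth's theorem, \emph{Order} 23 (2006), 197--209.

\bibitem{nss4} T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. IV. New graphs with the Erd\H{o}s-Hajnal property, arXiv:2307.06455.

\bibitem{nss6} T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. VI. Bounded VC-dimension, arXiv:2312.15572.

\bibitem{pp6} A. Scott, P. Seymour and S. Spirkl, Pure pairs. VI. Excluding an ordered tree, arXiv:2009.10671.

\bibitem{z} S. Zayat, Forests and the strong Erd\H{o}s-Hajnal property, arXiv:2207.09146.

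\bibitem{zg} S. Zayat and S. Ghazal, Forbidding couples of tournaments and the Erd\H{o}s-Hajnal conjecture, arXiv:2101.10754.

\end{thebibliography}

\end{document}
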